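# A short energy proof of global well-posedness for the 2D LA SALT Euler–Boussinesq equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán, Bethencourt de León, Holm and Takao stated that the two-dimensional Lagrangian-averaged Euler–Boussinesq system with transport noise has a unique global strong solution for data in $H^2\times H^3$. Their proof uses stochastic flows and also assumes that the mean initial velocity lies in $H^5$. We give a short proof without this assumption. It uses Fourier truncation, two energy inequalities for the mean, and one elementary kernel bound.

## 1. Introduction

### The equations

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $x=(x_1,x_2)$ and height $y=x_2$. Let $W^1,\dots,W^N$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. The Lie derivative along a vector field $b$ acts on scalars and on one-forms by
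$$L_b\theta=b\cdot\nabla\theta,\qquad L_bu=b\cdot\nabla u+\sum_j u_j\nabla b_j .$$
Given deterministic measurable vector fields $\xi_k(t,x)$, put
$$L_k=L_{\xi_k},\qquad A_U=\tfrac12\sum_kL_k^2-L_U .$$
With summation over repeated indices, the Itô system of [1] is
$$
\begin{aligned}
d\theta&=A_U\theta\,dt-L_k\theta\,dW^k,\\
du&=\big(A_Uu-\nabla q+g\Theta e_2+B(\theta-\Theta)\big)\,dt-L_ku\,dW^k,\\
U&=\mathbb Eu,\qquad \Theta=\mathbb E\theta,\qquad \operatorname{div}U=0 .
\end{aligned}\tag{1}
$$
Here $g$ is a constant, $B\phi=-gy\nabla\phi$, and $q$ is a deterministic periodic pressure, written $\mathbb E[p-|u|^2/2]$ in [1]. We assume that for each $T<\infty$ there is $\lambda>0$ such that
$$\sup_{t\le T}\|\xi_k(t)\|_{C^4}<\infty,\qquad \sum_k(\xi_k(t,x)\cdot\eta)^2\ge\lambda|\eta|^2\quad(t\le T,\ x\in\mathbb T^2,\ \eta\in\mathbb R^2).\tag{H}$$
This is the hypothesis of [1], with $C^4$ in place of $C^{4+\alpha}$. The $\xi_k$ need not be divergence free.

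The coefficient $y$ in $B$ is not periodic, a point not discussed in [1]. In general the velocity inherits this factor; the appendix shows that this is unavoidable. We therefore let $u$ take values in
$$\mathcal H=\{\varphi+y\psi:\ \varphi,\psi\in H^2(\mathbb T^2;\mathbb R^2)\}.$$
The field $\varphi+y\psi$ on $\mathbb R^2$ determines the pair $(\varphi,\psi)$. We thus identify $\mathcal H$ with $H^2(\mathbb T^2;\mathbb R^4)$, on which
$$L_b(\varphi,\psi)=(L_b\varphi+b_2\psi,\ L_b\psi).$$
The space $\mathcal H$ contains the periodic $H^2$ fields, and its norm controls the $H^2$ norm on a period cell.

For a Hilbert space $V$, let $\mathcal C(V)$ be the space of continuous adapted $V$-valued processes with $\mathbb E\sup_{t\le T}\|v_t\|_V^2<\infty$. A *strong solution* on $[0,T]$ is a pair $(u,\theta)\in\mathcal C(\mathcal H\times H^3)$ such that $U$ is periodic and, for some $q\in L^1(0,T;H^1)$, the time-integrated form of (1) holds in $L^2$ for all $t$, almost surely. It is *global* if this holds for every $T$.

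**Theorem.** *Assume (H). Let $(u_0,\theta_0)\in L^2\big(\Omega;H^2(\mathbb T^2;\mathbb R^2)\times H^3(\mathbb T^2)\big)$ be $\mathcal F_0$-measurable, with $\operatorname{div}\mathbb Eu_0=0$. Then (1) has a unique global strong solution with these data.*

*The same holds with any bounded linear map $B:H^3\to\mathcal H$. If $B$ takes periodic values, then $u$ is periodic, so that*
$$(u,\theta)\in L^2\big(\Omega;C([0,T];H^2(\mathbb T^2;\mathbb R^2)\times H^3(\mathbb T^2))\big)\quad\text{for every }T.$$

The first assertion is the main theorem of [1] (Theorem 4.4 of the arXiv version). The second covers the periodic forms of the model. One may replace $y$ by a smooth periodic height function. One may also take $B\phi=g\phi e_2$, which gives the usual buoyancy force $g\theta e_2$ and differs from the original $B\phi$ by the gradient $\nabla(gy\phi)$.

### Previous results

The only earlier proof I know is that of [1]. It solves first for the means $(U,\Theta)$ and then solves linear equations for $(u,\theta)$. We keep this splitting.

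For the means, [1] uses the vorticity equation, the Biot–Savart law, a separate equation for the spatial average, estimates up to $U\in H^5$, and parabolic bootstrapping. For the linear equations it uses Kunita's theory of $C^{3,\alpha}$ stochastic flows, the backward equation for the inverse flow, and the Kunita–Itô–Wentzell formula for differential forms. To make the flow smooth enough, it assumes $\mathbb Eu_0\in H^5$ [1, Remark 4.6].

Drivas, Holm and Leahy [2] treat the system without buoyancy by the same splitting. Their result also loses regularity, and they raise the possibility of avoiding the loss. Crisan, Holm and Korn [3] prove local results for a related atmosphere–ocean model.

The general theorem of Gerencsér, Gyöngy and Krylov [4] on degenerate linear systems does not give the linear step at our regularity. It would require bounded third derivatives of $U$, and it gives only weak continuity in the top norm.

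### What is new

The proof below uses none of the tools just listed from [1]. It rests on a derivative count. For $H^2$ data, the basic parabolic estimate already gives
$$U\in L^2_tH^3,\qquad \nabla q\in L^2_tH^2 .$$
This is enough to transport an $H^3$ scalar and an $H^2$ one-form by the energy method. No higher regularity and no flow are needed. The $H^5$ assumption therefore disappears, and the case $\theta_0=0$ solves the 2D LA SALT Euler equations in $H^2$ without loss of derivatives.

The individual techniques are known. Section 2 is Ladyzhenskaya's argument for the 2D Navier–Stokes equations [5]. The energy method for degenerate Itô equations goes back to Krylov and Rozovskii; see [4]. Lemma 2 is a quadratic-form version of the commutator bounds of DiPerna–Lions [6] and Punshon-Smith–Smith [7], proved by doubling variables as in [8]. Mollified norms are used to obtain time continuity in [9]. No result of these papers is assumed.

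### Notation and standard facts

Fix $T$. Write $\|v\|_m^2=\sum_{|\alpha|\le m}\|\partial^\alpha v\|^2$, with inner product $\langle\cdot,\cdot\rangle_m$; no subscript means $L^2$. Let $P_n$ be the projection onto Fourier modes of size at most $n$. It is orthogonal in every $H^m$. Constants $C$ never depend on the approximation parameters $n$ and $\varepsilon$.

We use that $H^2$ is an algebra embedded in $C^0$, and Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\|v\|_1$. From stochastic calculus we use finite-dimensional linear SDEs, Itô's formula for the squared norm in a Hilbert space, and the Burkholder–Davis–Gundy (BDG) inequality. We also use that if $\int_0^T|G_n|^2dt\to0$ almost surely, then $\int_0^\cdot G_n\,dW\to0$ uniformly in probability.

## 2. The mean

Taking expectations in (1) gives
$$\partial_tU=A_UU+g\Theta e_2-\nabla q,\qquad \partial_t\Theta=A_U\Theta,\qquad \operatorname{div}U=0 .\tag{2}$$

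**Lemma 1.** *Let $Z_0=(U_0,\Theta_0)\in H^2$ with $\operatorname{div}U_0=0$. Then (2) has a unique solution $Z=(U,\Theta)\in L^\infty(0,T;H^2)$ starting from $Z_0$, and $\nabla q$ is unique. Moreover $Z\in L^2(0,T;H^3)$ and $\nabla q\in L^2(0,T;H^2)$.*

*Proof.* Write
$$\mathcal AZ:=\Big(\tfrac12\sum_kL_k^2U+g\Theta e_2,\ \tfrac12\sum_kL_k^2\Theta\Big)=a_{ij}\partial_i\partial_jZ+RZ .$$
Here $a=\frac12\sum_k\xi_k\otimes\xi_k\ge\frac\lambda2 I$, and $R$ is a first-order operator with coefficients bounded in $C^2$. For $m\in\{0,2\}$ and $Z\in H^{m+2}$, one integration by parts gives
$$2\langle\mathcal AZ,Z\rangle_m\le-\lambda\|\nabla Z\|_m^2+C\|Z\|_{m+1}\|Z\|_m\le-\tfrac\lambda2\|Z\|_{m+1}^2+C\|Z\|_m^2 .\tag{3}$$

Let $\Pi$ act on $U$ as the Leray projection, which fixes constants, and on $\Theta$ as the identity. Since $L_UU=U\cdot\nabla U+\frac12\nabla|U|^2$, system (2) is equivalent to
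$$\partial_tZ=\Pi(\mathcal AZ-U\cdot\nabla Z),\qquad \Delta q=\operatorname{div}(A_UU+g\Theta e_2).\tag{4}$$

*Existence.* Replace $\Pi$ by $P_n\Pi$ and $Z_0$ by $P_nZ_0$. This gives an ODE, whose solution we temporarily call $Z$. Since $\operatorname{div}U=0$, we have $\langle U\cdot\nabla\partial^\alpha Z,\partial^\alpha Z\rangle=0$ for every $\alpha$.

Each remaining term of $\langle U\cdot\nabla Z,Z\rangle_2$ is the integral of a product of three derivatives of $Z$. One has order one, and the other two have order at most two. Hence
$$|\langle U\cdot\nabla Z,Z\rangle_2|\le C\|Z\|_1\|Z\|_{W^{2,4}}^2\le C\|Z\|_1\|Z\|_2\|Z\|_3 .$$
With (3) and Young's inequality, this yields
$$\frac d{dt}\|Z\|^2+\frac\lambda2\|Z\|_1^2\le C\|Z\|^2,\qquad
\frac d{dt}\|Z\|_2^2+\frac\lambda4\|Z\|_3^2\le C\big(1+\|Z\|_1^2\big)\|Z\|_2^2 .$$
By Gronwall's lemma, the first inequality bounds $\int\|Z\|_1^2\,dt$. The second then bounds $Z$ in $L^\infty_tH^2\cap L^2_tH^3$, uniformly in $n$.

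The approximations therefore exist on $[0,T]$ and, by the equation, are uniformly Lipschitz with values in $L^2$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C_tL^2$ and weakly in $L^2_tH^3$. This suffices to pass to the limit in (4).

*Pressure.* Since $\operatorname{div}U=0$, the expression
$$\operatorname{div}(a_{ij}\partial_i\partial_jU)=(\partial_la_{ij})\,\partial_i\partial_jU_l$$
contains only second derivatives of $U$. Therefore
$$\|\nabla q\|_2\le C\|\Delta q\|_1\le C\big(\|Z\|_3+\|U\|_2\|U\|_3\big)\in L^2(0,T).$$

*Uniqueness.* Let $Z'=(U',\Theta')\in L^\infty_tH^2$ be another solution, and put $\delta=Z'-Z$. The nonlinear terms differ by $U'\cdot\nabla\delta+(U'-U)\cdot\nabla Z$, and the first summand is orthogonal to $\delta$. By (3),
$$\frac d{dt}\|\delta\|^2\le C(1+\|\nabla Z\|_{L^\infty})\|\delta\|^2 .$$
The coefficient is integrable because $Z\in L^2_tH^3$. So $\delta=0$, and (4) determines $\nabla q$. ∎

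## 3. A kernel bound

Let $\rho$ be an even smooth probability density supported in the unit disc. For $0<\varepsilon\le1$, let $J=J_\varepsilon$ be convolution with $\rho_\varepsilon=\varepsilon^{-2}\rho(\cdot/\varepsilon)$.

Let $M=b\cdot\nabla+c$ act on vector-valued functions, where $b$ is a vector field and $c$ is a matrix field. Define
$$S^M_\varepsilon(w)=2\langle JMw,Jw\rangle,\qquad Q^M_\varepsilon(w)=\langle JM^2w,Jw\rangle+\|JMw\|^2 .$$
For $S$ we assume $b\in C^1$ and $c\in C^0$. For $Q$ we assume $b\in C^2$ and $c\in C^1$. Then $M:L^2\to H^{-1}$, respectively $M^2:L^2\to H^{-2}$, is bounded, so these are continuous quadratic forms on $L^2$.

**Lemma 2.** *For all $w\in L^2$,*
$$|S^M_\varepsilon(w)|\le C\big(\|b\|_{C^1}+\|c\|_{C^0}\big)\|w\|^2,\qquad |Q^M_\varepsilon(w)|\le C\big(\|b\|_{C^2}+\|c\|_{C^1}\big)^2\|w\|^2 ,$$
*and both quantities converge as $\varepsilon\to0$. For $w\in H^2$, the limits $S_0^M(w)$ and $Q^M_0(w)$ are obtained by setting $J=I$.*

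*Proof.* By density, it suffices to prove the bounds for smooth $w$. For a matrix kernel $K$, write $K[v,w]=\iint v(x)^{\mathsf T}K(x,x')w(x')\,dx\,dx'$. Integration by parts gives
$$K[Mv,w]+K[v,Mw]=\big((\Gamma-X)K\big)[v,w],$$
where
$$X=b(x)\cdot\nabla_x+b(x')\cdot\nabla_{x'},\qquad \Gamma K=c(x)^{\mathsf T}K+Kc(x')-\big(\operatorname{div}b(x)+\operatorname{div}b(x')\big)K .$$
Take $K=\kappa(x-x')I$ with $\kappa=\rho_\varepsilon*\rho_\varepsilon$, so that $K[v,w]=\langle Jv,Jw\rangle$. Applying the identity once and twice gives
$$S^M_\varepsilon(w)=\big((\Gamma-X)K\big)[w,w],\qquad 2Q^M_\varepsilon(w)=\big((\Gamma-X)^2K\big)[w,w].$$

With $[f]=f(x)-f(x')$, we have
$$X\kappa=[b]\cdot\nabla\kappa,\qquad X^2\kappa=[b_i][b_j]\,\partial_i\partial_j\kappa+[b\cdot\nabla b]\cdot\nabla\kappa .$$
On the support of $\kappa(x-x')$ each bracket is $O(\varepsilon)$, while $|\nabla^j\kappa|\le C\varepsilon^{-2-j}$. So $\kappa$, $X\kappa$ and $X^2\kappa$ are all bounded by multiples of
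$$\chi_\varepsilon=\varepsilon^{-2}\mathbf 1_{\{|x-x'|\le2\varepsilon\}} .$$
The coefficients of $\Gamma$ are bounded, and in the case of $Q$ they are $C^1$. Hence $(\Gamma-X)K$ and $(\Gamma-X)^2K$ are also bounded by multiples of $\chi_\varepsilon$, with the stated dependence on $b$ and $c$. The bounds follow from $\iint\chi_\varepsilon|w(x)||w(x')|\,dx\,dx'\le4\pi\|w\|^2$.

Convergence is clear for $w\in H^2$. Uniformly bounded quadratic forms that converge on a dense subspace converge everywhere. ∎

## 4. The linear equation

Let $V$ be the space of $H^3$ scalars, with $m=3$, or the space of periodic $H^2$ one-forms or $\mathcal H$, with $m=2$.

**Proposition 3.** *Let $U\in L^2(0,T;H^3)$ be deterministic. Let $v_0\in L^2(\Omega;V)$ be $\mathcal F_0$-measurable, and let $f\in L^2(\Omega\times(0,T);V)$ be progressively measurable. Then*
$$dv=(A_Uv+f)\,dt-L_kv\,dW^k,\qquad v(0)=v_0,\tag{5}$$
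*has a unique solution in $\mathcal C(V)$.*

*Proof.* **Step 1: the terms in Itô's formula.** For $v\in V$, put
$$F_\varepsilon(v)=2\langle J(A_Uv+f),Jv\rangle_m+\sum_k\|JL_kv\|_m^2,\qquad G_\varepsilon^k(v)=-2\langle JL_kv,Jv\rangle_m .$$
We claim that, for almost every $t$, these have limits $F(v)$ and $G^k(v)$ as $\varepsilon\to0$, and that
$$|F_\varepsilon(v)|\le C(1+\|U\|_3)\|v\|_m^2+\|f\|_m^2,\qquad |G_\varepsilon^k(v)|\le C\|v\|_m^2 .\tag{6}$$

Let $Dv=(\partial^\alpha v)_{|\alpha|\le m}$, so that $\|Dv\|=\|v\|_m$. Leibniz's rule gives
$$DL_bv=(b\cdot\nabla+c_b)Dv,$$
where the entries of $c_bDv$ are linear combinations of products
$$\partial^\beta b\;\partial^\gamma v,\qquad |\beta|\le3,\quad|\gamma|\le m,\quad|\beta|+|\gamma|\le m+1 .$$
For $b=\xi_k$, the matrix $c_b$ is bounded in $C^1$ by (H). For $b=U$,
$$\|c_UDv\|\le C\|U\|_3\|v\|_m .$$
To see this, estimate the product in $L^\infty\times L^2$ if $|\beta|\le1$, in $L^4\times L^4$ if $|\beta|=2$, and in $L^2\times L^\infty$ if $|\beta|=3$.

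Set $M_k=\xi_k\cdot\nabla+c_{\xi_k}$ and $w=Dv$. Then $DL_kv=M_kw$, $DL_k^2v=M_k^2w$ and $DL_Uv=U\cdot\nabla w+c_Uw$. These identities hold for smooth $v$, and by density they hold in distributions for all $v\in V$. Since $J$ commutes with $D$,
$$F_\varepsilon(v)=\sum_kQ_\varepsilon^{M_k}(w)-S_\varepsilon^{U\cdot\nabla}(w)+2\langle J(Df-c_Uw),Jw\rangle,\qquad G_\varepsilon^k(v)=-S_\varepsilon^{M_k}(w).$$
The claim follows from Lemma 2 and $H^3\subset C^1$.

**Step 2: truncation.** Let $v^n$ solve the finite-dimensional linear SDE
$$dv^n=P_n(A_Uv^n+f)\,dt-P_nL_kv^n\,dW^k,\qquad v^n(0)=P_nv_0 .$$
Then $v^n\in\mathcal C(V)$. On trigonometric polynomials, $F$ and $G^k$ are given by setting $J=I$. Since $\|P_nL_kv^n\|_m\le\|L_kv^n\|_m$, Itô's formula for $Y_t=\|v^n_t\|_m^2$ gives
$$Y_t\le\|v_0\|_m^2+\int_0^tF(v^n)\,ds+\int_0^tG^k(v^n)\,dW^k .$$
By BDG and (6), the expected supremum of the last term over $[0,t]$ is at most
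$$C\,\mathbb E\Big(\int_0^tY_s^2\,ds\Big)^{1/2}\le\tfrac12\mathbb E\sup_{s\le t}Y_s+C\int_0^t\mathbb EY_s\,ds .$$
The function $1+\|U\|_3$ is deterministic and integrable. So (6) and Gronwall's lemma give
$$\mathbb E\sup_{t\le T}\|v_t^n\|_m^2\le C\,\mathbb E\Big(\|v_0\|_m^2+\int_0^T\|f\|_m^2\,dt\Big).\tag{7}$$

**Step 3: the limit.** A subsequence converges weakly to some $v$ in the Hilbert space of progressively measurable elements of $L^2(\Omega\times(0,T);V)$. The bound (7), with an essential supremum, defines a convex set that is closed by Fatou's lemma. This set is weakly closed, so it contains $v$.

The map
$$v\mapsto\int_0^\cdot A_Uv\,ds-\int_0^\cdot L_kv\,dW^k$$
is bounded and linear from that Hilbert space to $L^2(\Omega\times(0,T);L^2)$, hence weakly continuous. Testing against each Fourier mode shows that $v$ satisfies the integrated form of (5) for almost every $(\omega,t)$.

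Replace $v$ by the right-hand side of that identity. Then $v$ is adapted, continuous in $L^2$, and solves (5) for all $t$. By lower semicontinuity of the norm, it satisfies (7) with a true supremum. Its paths are therefore bounded and weakly continuous in $V$.

**Step 4: continuity and uniqueness.** Let $v$ be the process just constructed, or any solution in $\mathcal C(V)$. Since $J:L^2\to H^m$ is bounded, Itô's formula gives
$$\|Jv_t\|_m^2=\|Jv_0\|_m^2+\int_0^tF_\varepsilon(v)\,ds+\int_0^tG^k_\varepsilon(v)\,dW^k .$$
By Step 1 and dominated convergence, almost surely $F_\varepsilon(v)\to F(v)$ in $L^1(0,T)$ and $G^k_\varepsilon(v)\to G^k(v)$ in $L^2(0,T)$. So along a sequence $\varepsilon\to0$, the right-hand side converges uniformly in $t$, almost surely. The left-hand side converges for every $t$. Thus, almost surely,
$$\|v_t\|_m^2=\|v_0\|_m^2+\int_0^tF(v)\,ds+\int_0^tG^k(v)\,dW^k\qquad\text{for all }t\le T.\tag{8}$$
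In particular $t\mapsto\|v_t\|_m$ is continuous. Together with weak continuity, this gives $v\in\mathcal C(V)$.

By (8), the computation of Step 2 proves (7) for every solution in $\mathcal C(V)$. Applied to the difference of two solutions, it gives uniqueness. ∎

## 5. Proof of the theorem

*Existence.* Let $(U,\Theta,q)$ be given by Lemma 1 with data $(\mathbb Eu_0,\mathbb E\theta_0)$. Proposition 3 with $f=0$ gives $\theta\in\mathcal C(H^3)$ starting from $\theta_0$. By Lemma 1,
$$f=-\nabla q+g\Theta e_2+B(\theta-\Theta)\in L^2(\Omega\times(0,T);\mathcal H).$$
Proposition 3 with this $f$ gives $u\in\mathcal C(\mathcal H)$ starting from $u_0$. If $B$ takes periodic values, we apply it in the periodic space instead.

It remains to check that $\mathbb E\theta=\Theta$ and $\mathbb Eu=U$. The stochastic integrals in (5) are square-integrable martingales in $L^2$. Hence $\delta=\mathbb E\theta-\Theta\in L^\infty_tH^2$ solves $\partial_t\delta=A_U\delta$ with $\delta(0)=0$. By Lemma 2,
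$$\frac d{dt}\|\delta\|^2\le\sum_kQ_0^{L_k}(\delta)-S_0^{L_U}(\delta)\le C(1+\|U\|_3)\|\delta\|^2,$$
so $\delta=0$. It follows that $\mathbb EB(\theta-\Theta)=0$. Then $\delta=\mathbb Eu-U$ also solves $\partial_t\delta=A_U\delta$ with zero data, and it vanishes by the same inequality. Thus $(u,\theta)$ solves (1).

*Uniqueness.* The mean of any strong solution lies in $L^\infty_tH^2$ and solves (2). So Lemma 1 determines $U$, $\Theta$ and $\nabla q$. Proposition 3 then determines first $\theta$ and then $u$.

Finally, $T$ was arbitrary, and by uniqueness the solutions on different intervals agree. They define the global solution. ∎

## Appendix: why the factor $y$ needs care

This example is not used in the proof. It shows that, with the force as printed in [1], one cannot require $u$ to be a periodic $H^2$ field.

Take $N=2$, $\xi_k=e_k$, $g=1$ and $B\phi=-h(y)\nabla\phi$. Let $u_0=0$ and $\theta_0=\sigma\sin x_1$, where $\sigma$ is an $\mathcal F_0$-measurable fair random sign. System (2) does not involve $B$, so Lemma 1 forces $U$, $\Theta$ and $\nabla q$ to vanish. The transport operators then have constant coefficients, and
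$$\theta_t=\sigma\sin(x_1-W_t^1),\qquad u_t=-\sigma\cos(x_1-W_t^1)\Big(\int_0^th(y-W_t^2+W_s^2)\,ds\Big)e_1 .$$

If $h(y)=y$, then $u_t\in\mathcal H$, but $u_t$ is not periodic for $t>0$.

If $h$ is instead the discontinuous periodic extension of $y$ from $[0,2\pi)$, then $|\hat h(n)|=1/|n|$ for $n\ne0$. Moreover,
$$\mathbb E\Big|\int_0^te^{inW_s^2}\,ds\Big|^2=2\int_0^t(t-r)e^{-n^2r/2}\,dr\sim\frac{4t}{n^2}\qquad(|n|\to\infty).$$
The terms of the Fourier series for $\mathbb E\|\partial_y^2u_t\|^2$ therefore tend to a positive constant. So $\mathbb E\|u_t\|_2^2=\infty$ for $t>0$.
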